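\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\HH}{\mathbb H}
\newcommand{\g}[1]{\mathfrak{#1}}
\newcommand{\sh}[1]{\mathcal{#1}}
\newcommand{\pair}[2]{\langle #1,#2\rangle}
\newcommand{\dd}{\mathrm d}
\newcommand{\ii}{\mathrm i}
\newcommand{\sz}{\sigma^{\mathfrak z}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\lin}{lin}

\title{Symplectic actions of compact connected Lie groups\\
with coisotropic principal orbits}
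\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We classify, up to equivariant symplectomorphism, the connected symplectic
manifolds on which a compact connected Lie group acts symplectically with
coisotropic principal orbits. The group need not be commutative, the manifold
need not be compact, and the action need not be Hamiltonian. The invariants are
an antisymmetric form on the center of the Lie algebra, a lattice, the orbit
space with its parallel structure, and a class in a second cohomology group of
the orbit space relative to its walls. Every value of the invariants occurs.
The classifications of Duistermaat and Pelayo, of Knop, and of Karshon and
Lerman are special cases.

For compact manifolds we give explicit invariants and an explicit model. The
Chern and holonomy invariants of the torus case are now governed by a compact
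commutative group, which can be disconnected and can have larger dimension
than the center of the acting group.
\end{abstract}

\section{Introduction}

Let a compact connected Lie group $K$ act by symplectomorphisms on a connected
symplectic manifold $(M,\sigma)$, and suppose that the principal orbits are
coisotropic. We then call $M$ a \emph{coisotropic $K$-manifold}. In this paper
coisotropic $K$-manifolds are classified up to equivariant symplectomorphism,
under no further hypothesis. The main results are Theorems \ref{uniquethm} and
\ref{existthm}, together with their explicit form for compact $M$, Theorem
\ref{compactthm}.

Consider the three conditions that $K$ is a torus, that $M$ is compact, and
that the action is Hamiltonian. Delzant \cite{delzant} found the
classification when all three hold. Duistermaat and Pelayo
\cite[Th.~9.4, 9.6]{dp}, following work of Benoist \cite{benoist}, removed the
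third. Karshon and Lerman \cite{kl} removed the second. Knop \cite{knop},
using a theorem of Losev \cite{losev}, removed the first. His theorem also
allows noncompact $M$, provided that the invariant momentum map is proper onto
a convex set. Here all three conditions are removed at once.

The answer has four ingredients. The first is the form $\sz$ which $\sigma$
induces on the center $\g z$ of the Lie algebra. The second is a lattice
$\Lambda$, which records the principal stabilizer. The third is the orbit space
$Q=M/K$. It is locally modeled on the weight cones of smooth affine spherical
varieties, with translations as changes of charts. These data single out
certain faces $F$ of $Q$, the \emph{walls}. The fourth ingredient is a class
$\kappa$ in a group $\HH^2(Q)$ which depends only on the first three. If the
action is Hamiltonian and $\Gamma$ is the lattice dual to $\Lambda$, this group
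lies in an exact sequence
\[
H^1(Q,\Gamma)\to\prod_FH^1(F,\Z)\to\HH^2(Q)\to H^2(Q,\R\oplus\Gamma)
\to\prod_FH^2(F,\Z).
\]
Walls do not occur for tori. In general they both obstruct Chern classes and
create new invariants.

For compact $M$ the orbit space is the product of a polytope and a torus, and
we reduce $\kappa$ to a Chern form $c$ and a holonomy $\overline\tau$. These
have the same shape as in \cite{dp}, but the acting torus is replaced by a
compact commutative group $Z$ of automorphisms of a Hamiltonian manifold. The
examples in Section \ref{exsec} show that the center of $K$ cannot take the
place of $Z$.

The main difficulty is to prove that every orbit space allowed by the local
theory occurs. The obstruction to gluing the local models lies in a second
cohomology group. Knop shows that this group vanishes for convex $Q$, but it
does not vanish in general. Karshon and Lerman avoid the obstruction by cutting
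a trivial torus bundle, a construction which is tied to the toric local models.
We rigidify the local models by Lagrangian sections over the interior of $Q$.
The obstruction then becomes a family of classes in the groups $H^2(F,\Z)$, one
for each wall. A wall has the same cohomology as its relative interior, along
which a single translation invariant model is available. This forces each
class to vanish, and a refinement of the argument gives a canonical manifold
over $Q$. See Theorem \ref{standardthm}.

Section \ref{coisosec} trades the form $\sz$ for an additional symmetry.
Section \ref{orbitsec} describes the orbit space and its walls, and Section
\ref{autsec} the automorphisms. The canonical manifold is built in Section
\ref{modelsec}, and the classification follows in Section \ref{classsec}.
Section \ref{compactsec} treats compact manifolds. The appendix, Section
\ref{appsec}, states the symplectic tube theorem and the results of Brion,
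Knop, Losev and Sjamaar on Hamiltonian manifolds. We use these without
reproving them.

Several ideas are borrowed. Parallel spaces and the form of the invariants in
the compact case come from \cite{dp}. The use of sheaves of generating
functions goes back to Duistermaat \cite{duis}, and in the noncommutative case
to Knop \cite{knop,knopq}, who also treats convex quasi-Hamiltonian manifolds
of simply connected groups. The thickening in Section \ref{coisosec} is an
instance of Gotay's coisotropic embedding \cite{gotay}. The closest recent work
is that of Mol \cite{mol} on regular proper symplectic groupoids. It applies to
torus actions with Lagrangian principal orbits, and to Hamiltonian actions
whose momentum image consists of regular elements. Mol also shows that
existence can be obstructed for disconnected groups, which we do not treat. For
recent results on non-Hamiltonian torus actions of complexity one, see Henigman
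\cite{henigman} and Henigman and Karshon \cite{hk}.

\section{Coisotropic principal orbits}\label{coisosec}

In this section we introduce the form $\sz$, and show that a coisotropic
$K$-manifold is equivalent to a larger one which is locally Hamiltonian and
carries an action of a vector group.

Manifolds are Hausdorff and second countable, and actions need not be
effective. Write $\g k=\g k_s\oplus\g z$, with $\g k_s=[\g k,\g k]$. Fix a
maximal torus $T$, with Lie algebra $\g t=\g t_s\oplus\g z$, and a closed Weyl
chamber $\g t^*_+$. Fix an invariant inner product on $\g k$ which is rational
on $\g z$, and use it to regard duals of subspaces of $\g k$ as subspaces of
$\g k^*$. The character $\exp X\mapsto e^{2\pi\ii\pair\lambda X}$ of $T$ is
identified with $\lambda\in\g t^*$. Momentum maps are equivariant and satisfy
$\dd\pair\mu X=-\ii_{X_M}\sigma$.

\begin{lemma}\label{constlem}
The action of $\g k_s$ has a unique momentum map $\mu_s:M\to\g k_s^*$, and
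$\mu_s$ is $K$-equivariant. If $X\in\g z$ and $X'\in\g k_s$, then
$\sigma(X_M,X'_M)=0$. If $X,X'\in\g z$, then $\sigma(X_M,X'_M)$ is a constant
$\sz(X,X')$.
\end{lemma}
\begin{proof}
Existence and uniqueness of $\mu_s$ hold for every semisimple Lie algebra. By
uniqueness $\mu_s$ is invariant under the center, which gives the second
statement. The bracket of two symplectic vector fields is the Hamiltonian
vector field of their symplectic product. This gives the third, as in
\cite[Lemma 2.1]{dp}.
\end{proof}

For any linear subspace $E\subset\g z^*$, let $\g l$ be its annihilator in
$\g z$, and $\g v$ the orthogonal complement of $\g l$ in $\g z$. Thus
$\g k=\g k_s\oplus\g l\oplus\g v$ and $E=\g v^*$. We write
$E^\perp=\g t_s^*\oplus\g l^*$.

\begin{definition}
An \emph{$E$-space} is a symplectic manifold $(Y,\sigma)$ with commuting
symplectic actions of $K$ and of the vector group $E$, together with a smooth
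$K$-invariant map $\nu:Y\to E$, such that:
\begin{itemize}
\item[i)] the principal $K$-orbits are coisotropic;
\item[ii)] $\dd\pair\nu X=-\ii_{X_Y}\sigma$ for $X\in\g v$;
\item[iii)] the orbits of $\g z$ and of $E$ are isotropic, and
$\sigma(\varepsilon_Y,X_Y)=\pair\varepsilon X$ for $\varepsilon\in E$,
$X\in\g k$.
\end{itemize}
An \emph{isomorphism} is a $K\times E$-equivariant symplectomorphism which
preserves $\nu$.
\end{definition}

It follows that $\nu(\varepsilon\cdot y)=\nu(y)+\varepsilon$. Hence
$Y\simeq E\times\nu^{-1}(0)$, and $K\times E$ acts properly. If $E\subset E'$,
then an $E'$-space is also an $E$-space, by orthogonal projection of $\nu$.

\begin{proposition}\label{sharpprop}
Fix an antisymmetric bilinear form $\sz$ on $\g z$, and let $E$ be the
annihilator of its kernel. There is an equivalence $M\mapsto M^\sharp$ between
the coisotropic $K$-manifolds with form $\sz$ and the connected $E$-spaces.
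As a $K$-manifold, $M=\nu^{-1}(0)$, so $M/K=M^\sharp/(K\times E)$.
\end{proposition}
\begin{proof}
The form $\sz$ is nondegenerate on $\g v$. Define a $\g v$-valued one-form
$\theta$ on $M$ by
\[
\sz(\theta(u),X)=\sigma(u,X_M),\qquad X\in\g v.
\]
It is closed and invariant, and by Lemma \ref{constlem}, $\theta(X_M)$ is the
$\g v$-component of $X\in\g k$. So $TM=\g v_M\oplus\ker\theta$, and the
summands are $\sigma$-orthogonal. The closed form
$\sigma_0=\sigma-\theta^*\sz$ has kernel $\g v_M$ and agrees with $\sigma$ on
$\ker\theta$. Put
\begin{equation}\label{sharp}
M^\sharp=E\times M,\qquad \sigma^\sharp=\sigma_0+\dd\pair\nu\theta,
\end{equation}
where $\nu$ is the first projection and $E$ acts by translations. This form is
symplectic, and ii) and iii) are immediate. The $\sigma^\sharp$-orthogonal
complement of the tangent space $\g k_M$ of an orbit is
$\g v_M\oplus(\g k_M)^\sigma$. It is contained in $\g k_M$ if and only if
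$(\g k_M)^\sigma$ is. This gives i).

Conversely, let $(Y,\sigma_Y)$ be a connected $E$-space and $M=\nu^{-1}(0)$.
Let $\sigma_0$ and $\pair\varepsilon\theta$ be the restrictions to $M$ of
$\sigma_Y$ and $\ii_{\varepsilon_Y}\sigma_Y$. Then $\theta$ is closed and
invariant, $\theta(X_M)$ is the $\g v$-component of $X$, and
$\ker\sigma_0=\g v_M$ by ii). The $E$-orbits are isotropic, so $\sigma_Y$ has
the form \eqref{sharp}. Therefore $\sigma=\sigma_0+\theta^*\sz$ is symplectic,
and $Y=M^\sharp$. Both constructions are natural with respect to isomorphisms.
\end{proof}

Let $Y$ be an $E$-space. For $X\in\g l$ the closed form $\ii_{X_Y}\sigma$ is
basic for $K\times E$, so it has an invariant primitive on a tube around each
orbit. Together with $\mu_s$ and $\nu$, these primitives give a \emph{local
momentum map} $\mu$ for $K$. It has $E$-component $\nu$, it satisfies
$\mu(\varepsilon\cdot y)=\mu(y)+\varepsilon$, and it is unique up to a locally
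constant function with values in $\g l^*$.

\section{The orbit space}\label{orbitsec}

In this section we describe $Y/(K\times E)$, and show that, together with a
lattice, it determines $Y$ locally. The notions of momentum image, lattice and
convexity for Hamiltonian manifolds are recalled in Section \ref{appsec}.

\subsection{Local models}

Let $x\in\g t^*_+$, with stabilizer $K_x$. Let $H$ be a closed subgroup of
$K_x$, and $V$ a unitary $H$-module with quadratic momentum map $\mu_V$. The
reduction of $T^*K_x\times V$ by $H$ is the Hamiltonian $K_x$-manifold
\begin{equation}\label{Y0}
Y_0=K_x\times_H(\g h^0\times V),\qquad
\mu_0([k,\xi,v])=k\cdot(\xi+\mu_V(v)),
\end{equation}
where $\g h^0$ is the annihilator of $\g h$ in $\g k_x^*$. Its momentum image,
in the chamber of $K_x$ which contains $\g t^*_+$, is a cone $C$. Let $\Lambda$
be its lattice.

\begin{definition}
A pair $(C,\Lambda)$ is \emph{spherical at $x$} if it arises in this way from
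a $Y_0$ with coisotropic principal orbits.
\end{definition}

By Theorem \ref{sphthm} this means that $C$ and $\Lambda$ are the cone and the
group generated by the weight monoid of a smooth affine spherical
$K_x^{\C}$-variety. These varieties are classified in \cite{kvs}, and their
weight monoids are characterized combinatorially in \cite{pvs}.

Let $O_x$ be the convex set of all $x'\in\g t^*_+$ with $K_{x'}\subset K_x$.
Symplectic induction gives the Hamiltonian $K$-manifold
\[
Y(x,H,V)=K\times_{K_x}(x+\mu_0)^{-1}(K_x\cdot O_x).
\]
Its base point has momentum $x$, stabilizer $H$ and symplectic slice $V$. If
$Y_0$ has coisotropic principal orbits, then $Y(x,H,V)$ is convex and
multiplicity-free, with momentum image $(x+C)\cap O_x$ and lattice $\Lambda$.
Write $\lin C=C\cap(-C)$.

\begin{lemma}\label{translem}
\begin{itemize}
\item[a)] If $E\subset\g z^*\cap\g h^0$, then $E$ acts symplectically on
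$Y(x,H,V)$ by translating $\xi$, and conditions ii) and iii) for an $E$-space
hold with $\nu$ the $E$-component of the momentum map.
\item[b)] If $Y_0$ has coisotropic principal orbits, then
$\g z^*\cap\lin C\subset\g h^0$.
\end{itemize}
\end{lemma}
\begin{proof}
a) An element $\varepsilon\in E$ is a closed bi-invariant one-form on $K_x$
which vanishes on $\g h$. Translation by $\varepsilon$ in the fibers of
$T^*K_x$ therefore descends to a symplectomorphism of $Y_0$, which adds
$\varepsilon$ to $\mu_0$. The form on $Y(x,H,V)$ is induced by
$\sigma_{Y_0}+\dd\pair{x+\mu_0}\vartheta$, where $\vartheta$ is the
Maurer--Cartan form of $K$. It is preserved because
$\dd\pair\varepsilon\vartheta=0$. The $E$-orbits come from cotangent fibers, so
they are isotropic. The other identities follow from the momentum map.

b) Let $\varepsilon\in\g z^*\cap\lin C$ and $\eta=\varepsilon|_{\g h}$. By
\eqref{Y0}, both $\eta$ and $-\eta$ are values of $\mu_V$. They are fixed by
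$H$. If $\eta\ne0$, Kirwan's convexity theorem \cite{kirwan}, applied to the
identity component of $H$ acting on the projective space of $V$, gives $v\ne0$
with $\mu_V(v)=0$. This contradicts Theorem \ref{sphthm}.
\end{proof}

\begin{lemma}\label{normallem}
Let $Y$ be an $E$-space, $\mu$ a local momentum map, and $y$ a point with
$\mu(y)=x\in\g t^*_+$. Let $H$ be the stabilizer of $y$, and $V$ the symplectic
slice for $K$ at $y$. Then $Y(x,H,V)$ is an $E$-space, and invariant
neighborhoods of $y$ and of the base point are isomorphic, by a map which
preserves $\mu$.
\end{lemma}
\begin{proof}
For $X\in\g h$ we have $\pair\varepsilon X=\sigma_y(\varepsilon_Y,X_Y)=0$, so
Lemma \ref{translem} a) applies. We use Theorem \ref{tubethm} with
$G=K\times E$. The stabilizer is $H$, and the form induced on $\g k\times E$ is
determined by $x$ and iii). The subspace $E_Y\oplus\g v_Y$ of $T_yY$ is
symplectic, and orthogonal to $(\g k_s\oplus\g l)_Y$. So the symplectic slices
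for $K$ and for $G$ both equal the slice of $(\g k_s\oplus\g l)_Y$ in the
orthogonal complement of this subspace. The same statements hold in the model.
Theorem \ref{tubethm} gives an equivariant symplectomorphism of connected
invariant neighborhoods. It preserves $\mu$, because it does so at $y$.
Finally, having coisotropic principal orbits is a condition on dimensions,
which can be tested on any nonempty open invariant subset. So it holds for the
model and for $Y_0$.
\end{proof}

\subsection{Spherical parallel spaces}

\begin{definition}\label{Qdef}
Let $\Lambda$ be a group of characters of $T$. A \emph{spherical parallel
space} for $(E,\Lambda)$ is a connected second countable Hausdorff space $Q$
with a maximal atlas of charts $\psi:U\to\g t^*_+\cap E^\perp$, which are
homeomorphisms onto their images, such that:
\begin{itemize}
\item[i)] the difference of two charts is locally constant, with values in
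$\g l^*$;
\item[ii)] if $q\in U$ and $x=\psi(q)$, then $\psi(U)+E$ coincides near $x$
with $x+C_q$, where $(C_q,\Lambda)$ is spherical at $x$.
\end{itemize}
An \emph{isomorphism} is a homeomorphism under which the atlases correspond.
\end{definition}

Let $A=\Hom(\Lambda,\mathrm U(1))$, a quotient torus of $T$. Its Lie algebra
$\g a$ is dual to $\g a^*=\R\Lambda$, and $\exp:\g a\to A$ has kernel
$\Gamma=\Hom(\Lambda,\Z)$. Each $C_q$ spans $\g a^*$ and contains $E$. With
$\g a_0^*=\g a^*\cap E^\perp$ we get dual decompositions
\[
\g a^*=\g a_0^*\oplus E,\qquad \g a=\g a_0\oplus\g v.
\]
A function on an open subset of $Q$ is \emph{smooth} if in charts it extends
locally to a smooth function. Its differential has values in $\g a_0$. The
\emph{interior} $Q^0$ is the set where $C_q=\g a^*$, and $U^0=U\cap Q^0$. A
\emph{small} neighborhood of $q$ is one which a chart maps onto the
intersection of $x+C_q$ with a sufficiently small open ball around $x$ in
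$E^\perp$. If $U$ is small, then $U^0$ is convex and dense in $U$.

An $E$-space \emph{over} an open set $U\subset Q$ is an $E$-space $Y$ with
lattice $\Lambda$ and an identification of $Y/(K\times E)$ with $U$, under which
the local momentum maps induce charts. Here $\mu$ induces the map which sends
an orbit to the point of $\g t^*_+\cap E^\perp$ in its $\mu$-image. We denote
the projection by $p:Y\to U$. Isomorphisms over $U$ commute with $p$. They
preserve the local momentum maps.

\begin{proposition}\label{localprop}
The orbit space of a connected $E$-space is a spherical parallel space. If $Q$
is a spherical parallel space, then each point has a neighborhood over which
an $E$-space exists, and any two $E$-spaces over an open subset of $Q$ are
locally isomorphic over it.
\end{proposition}
\begin{proof}
The first statement follows from Lemma \ref{normallem}, because the $K$-orbit
space of the convex model is $(x+C)\cap O_x$. The lattice is locally constant,
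hence constant. Local existence follows from Lemma \ref{translem}, since
$E\subset\lin C_q$.

Near $q$, two $E$-spaces are isomorphic to models $Y(x,H,V)$ and $Y(x,H',V')$
with the same momentum image and lattice. By Theorem \ref{losevthm} these are
isomorphic near their base orbits as Hamiltonian $K$-manifolds. Hence $(H,V)$
and $(H',V')$ are conjugate under $K_x$. After moving one base point within its
orbit, Lemma \ref{normallem} identifies both $E$-spaces with the same model.
\end{proof}

\subsection{Walls}

Theorem \ref{autthm}, applied to a local model at $q$, gives a finite root
system $\Phi_q\subset\Lambda$, consisting of the roots whose mirrors pass
through $x=\psi(q)$. Let $W_q$ be its Weyl group, and $S_q$ the set of simple
roots for the chamber containing $x+C_q$. By Remark \ref{rootrem} they do not
depend on any choice.

The elements of $\exp\g z$ act as constant automorphisms. By condition c) in
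Theorem \ref{autthm} the roots therefore vanish on $\g z$, so
$S_q\subset\g t_s^*\cap\g a_0^*$. The coroots vanish on $E$, because $x+E$ lies
in a chamber. Thus $W_q$ acts on $x+\g a_0^*$, and trivially on $E$. For $q'$
in a small neighborhood of $q$, the set $S_{q'}$ consists of the
$\alpha\in S_q$ whose mirror contains $\psi(q')$.

\begin{definition}
A \emph{wall} of $Q$ is a connected component $F$ of one of the closed sets
$\{q\mid\alpha\in S_q\}$, labeled by the root $\alpha_F=\alpha$. The sheaf
$\sh W$ is the direct sum over all walls of the constant sheaves $\Z_F$,
extended by zero. Its stalk at $q$ is $\Z^{S_q}$.
\end{definition}

The walls form a locally finite family. In a chart, $F$ is locally the
intersection of $Q$ with a supporting hyperplane. It is thus a face, possibly
of codimension greater than one. Let $F^0$ be its relative interior. Every
point of $F$ has arbitrarily small convex neighborhoods in $F$, and these meet
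$F^0$ in nonempty convex sets. So $F^0\subset F$ induces an isomorphism in
cohomology. In particular $F^0$ is connected, and
\begin{equation}\label{Wcohom}
H^k(Q,\sh W)=\prod_FH^k(F,\Z)=\prod_FH^k(F^0,\Z).
\end{equation}

\section{Automorphisms}\label{autsec}

In this section we express the automorphisms of an $E$-space by generating
functions, and compute their first cohomology.

Let $\sh I$ be the sheaf of smooth functions on $Q$ whose Taylor series at each
point $q$ is $W_q$-invariant. This sheaf of rings contains the radial bump
functions of small support around $q$ for a $W_q$-invariant metric, and hence
partitions of unity. Every sheaf of $\sh I$-modules is therefore acyclic.

Let $\sh G$ be the sheaf of functions which near each $q$ have the form
$g+\xi$, where $g\in\sh I$ and $\xi$ is affine with
$\pair\alpha{\dd\xi}\in\Z$ for all $\alpha\in S_q$. If $g\in\sh I$, then
$\dd g(q)$ is fixed by $W_q$, so it is annihilated by $S_q$. Since $S_q$ is
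linearly independent, $f\mapsto(\pair\alpha{\dd f(q)})_{\alpha\in S_q}$ defines
an exact sequence
\begin{equation}\label{IGW}
0\to\sh I\to\sh G\to\sh W\to0.
\end{equation}
Let $\sh A$ be the sheaf of maps to $A$ which are locally of the form
$\exp(\dd f+X)$, with $f\in\sh G$ and $X\in\g v$ constant. Let $\sh L$ be the
sheaf of pairs $(f,X)$, with $f$ locally affine and $X$ locally constant, such
that $\dd f+X\in\Gamma$. It is locally constant, and is an extension of
$\Gamma$ by $\R$. The roots belong to $\Lambda$ and vanish on $\g v$, so we
have an exact sequence
\begin{equation}\label{LGA}
0\to\sh L\to\sh G\oplus\g v\to\sh A\to0.
\end{equation}

For an $E$-space $Y$ over $U$, let $\Sigma$ be the set of $y\in p^{-1}(U^0)$
with $\mu_s(y)\in\g t^*_+$. By Section \ref{appsec}, $T$ acts on $\Sigma$
through $A$, the map $(p,\nu):\Sigma\to U^0\times E$ is a principal $A$-bundle
with Lagrangian fibers, and $K\cdot\Sigma=p^{-1}(U^0)$ is dense in $Y$.

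\begin{lemma}\label{autlem}
The sheaf of automorphisms of an $E$-space over $U$ is $\sh A|_U$. Here
$\varphi\in\sh A$ acts on $\Sigma$ by $y\mapsto\varphi(p(y))\cdot y$.
\end{lemma}
\begin{proof}
We may assume that $U$ is a small neighborhood of $q$ in a local model. By
Theorem \ref{autthm}, the automorphisms are the $E$-invariant maps
$\varphi:\psi(U)+E\to A$ which satisfy a), b), c) of that theorem. By a) and
convexity, $\varphi$ is the exponential of the differential of a function.
This differential is $E$-invariant, so the function has the form
$x+\varepsilon\mapsto f(x)+\pair\varepsilon X$ with $X\in\g v$ constant.

For $\alpha\in S_q$, condition c) says that $\pair\alpha{\dd f}$ is an integer
on the corresponding wall in $U$. It is constant there, because that set is
convex. Choose $\xi\in\g a_0$ such that $\pair\alpha\xi$ equals this integer
for each $\alpha\in S_q$, and write $\dd f=\dd g+\xi$. The constant
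$\exp(\xi+X)$ is an automorphism over $U$, and therefore so is $\exp\dd g$. At
each $q'\in U$, the covector $\dd g(q')$ is annihilated by $S_{q'}$, so it is
fixed by $W_{q'}$. Condition b) for $\exp\dd g$ then says that the Taylor
series of $g$ at $q'$ is invariant. Hence $f\in\sh G$. Conversely, all such
$\exp(\xi+X)$, and all $\exp\dd g$ with $g\in\sh I$, satisfy a), b) and c).
\end{proof}

\begin{definition}
$\HH^2(Q)$ is the second hypercohomology group of the complex
$\sh L\to\sh W\oplus\g v$, placed in degrees $0$ and $1$. The differential sends
$(f,X)$ to $((\pair{\alpha_F}{\dd f})_F,X)$.
\end{definition}

It lies in the exact sequence
\begin{equation}\label{les}
\begin{split}
H^1(Q,\sh L)&\to H^1(Q,\g v)\oplus\prod_FH^1(F,\Z)\to\HH^2(Q)\\
&\to H^2(Q,\sh L)\to H^2(Q,\g v)\oplus\prod_FH^2(F,\Z).
\end{split}
\end{equation}
We call $Q$ \emph{convex} if it has a global chart with convex image.

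\begin{lemma}\label{torsorlem}
There is a natural isomorphism $H^1(Q,\sh A)\simeq\HH^2(Q)$. The choice of one
$E$-space over $Q$ identifies this group with the set of isomorphism classes of
$E$-spaces over $Q$. If $Q$ is convex, the group is zero.
\end{lemma}
\begin{proof}
By \eqref{LGA}, $H^1(Q,\sh A)$ is the second hypercohomology of
$\sh L\to\sh G\oplus\g v$. By \eqref{IGW} and the acyclicity of $\sh I$, we may
replace $\sh G$ by $\sh W$.

Given $Y$, the local isomorphisms from $Y$ to another $E$-space over $Q$ form
an $\sh A$-torsor, by Proposition \ref{localprop} and Lemma \ref{autlem}.
Conversely, a cocycle in $\sh A$ reglues the restrictions of $Y$ to a countable
open cover. The result is Hausdorff because $Q$ is. These constructions are
mutually inverse on isomorphism classes.

If $Q$ is convex, a wall is open and closed in the intersection of $Q$ with a
hyperplane, so it is convex. Now apply \eqref{les}.
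\end{proof}

\section{A global model}\label{modelsec}

In this section we construct a canonical $E$-space over an arbitrary spherical
parallel space $Q$.

\subsection{Markings}

A \emph{marking} of an $E$-space over $U$ is an $E$-equivariant Lagrangian
section $s$ of $\Sigma\to U^0\times E$. No condition is imposed at the boundary
of $U^0$.

\begin{lemma}\label{marklem}
An automorphism which preserves a marking is the identity. If a chart maps
$U^0$ onto a convex set, then markings exist, and any two differ by a factor
$\exp(\dd f+X)$, with $f\in C^\infty(U^0)$ and $X\in\g v$. Every such factor
takes markings to markings.
\end{lemma}
\begin{proof}
The first statement holds because $K\cdot s(U^0\times E)$ is dense. An
$\g a$-valued function $\eta$ on $U^0\times E$ is a one-form, and the momentum
map equation gives, for any section $s$,
\[
((\exp\eta)\cdot s)^*\sigma=s^*\sigma-\dd\eta.
\]
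If $U^0$ is convex, choose a section over $U^0\times\{0\}$ and extend it
$E$-equivariantly. Since the $E$-orbits are isotropic,
$s^*\sigma=\omega+\sum_i\dd\varepsilon_i\wedge\theta_i$, where the
$\varepsilon_i$ are linear coordinates on $E$, and $\omega$ and the $\theta_i$
are closed forms on $U^0$. Write $\omega=\dd\eta_0$ and $\theta_i=\dd h_i$.
Then $\eta=\eta_0-\sum_ih_i\,\dd\varepsilon_i$ is $E$-invariant, and
$(\exp\eta)\cdot s$ is a marking. The factors which relate two markings are the
exponentials of the closed $E$-invariant forms, and these are the $\dd f+X$.
\end{proof}

Let $\sh M(U)$ be the set of isomorphism classes of marked $E$-spaces over $U$.
Isomorphisms of marked spaces are unique, so they satisfy the cocycle condition
automatically. Hence $\sh M$ is a sheaf of sets. Define sheaves
\[
\sh C(U)=C^\infty(U^0),\qquad \sh B=\sh C/\sh I,\qquad \sh R=\sh C/\sh G.
\]
By \eqref{IGW} there is an exact sequence
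\begin{equation}\label{WBR}
0\to\sh W\to\sh B\to\sh R\to0,
\end{equation}
in which $\sh B$ is an $\sh I$-module, hence acyclic. A function $f\in\sh C$
acts on $\sh M$ by replacing the marking $s$ by $(\exp\dd f)\cdot s$.

\begin{lemma}
This action makes $\sh M$ a torsor under $\sh R$.
\end{lemma}
\begin{proof}
The stalks are nonempty by Proposition \ref{localprop} and Lemma \ref{marklem}.
The action on each stalk is transitive by the same two results, since $\exp X$
is an automorphism for $X\in\g v$. The germ of $f$ acts trivially if and only
if $\exp\dd f$ extends to a germ in $\sh A$. By \eqref{LGA}, and because $U^0$
is connected for small $U$, this is equivalent to $f\in\sh G$.
\end{proof}

\subsection{The model along a wall}

\begin{lemma}\label{walllem}
For each wall $F$ there is a section $s_F$ of $\sh M|_{F^0}$. The construction
determines $s_F$ up to the action of a section of $\sh C|_{F^0}$.
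\end{lemma}
\begin{proof}
Let $q\in F^0$ and $x=\psi(q)$. Near $x$, the set $\psi(F)+E$ is a translate of
a face of $C_q$ which is a linear space, that is, it coincides with
$x+\lin C_q$. So $C_q$ is locally constant on $F^0$. A positive coroot of $K$
is nonnegative on $\psi(F)$, so if it vanishes at $x$ it vanishes near $x$ on
$\psi(F)$. Hence $K_x$ is locally constant too. As $F^0$ is connected, both are
constant. Denote the cone by $C$, and put
\[
E'=\g z^*\cap\lin C\supset E.
\]

Fix a point of $F^0$, and its value $x_1$ in some chart. The set
$\Pi'=(x_1+C)\cap O_{x_1}$ is the momentum image of a local model $Y'$. By
Lemma \ref{translem}, $Y'$ is an $E'$-space over the convex space
$\Pi'\cap E'^\perp$. By Lemma \ref{marklem} it has a marking $s'$ as an
$E'$-space. Regarded as a marked $E$-space, $(Y',s')$ is then invariant under
translation by $E'\cap\g l^*$.

Call a chart $\psi$ near $q\in F^0$ \emph{adapted} if
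$\psi(q)\in x_1+\lin C$. An adapted chart stays adapted at nearby points of
$F^0$. The condition $\psi(q)\in x_1+\lin C+\g l^*$ is independent of the chart
and locally constant on $F^0$, so adapted charts exist at every point of $F^0$.
Two adapted charts at $q$ differ near $q$ by an element of $E'\cap\g l^*$.

For an adapted chart we have $\psi(q)\in O_{x_1}$, since $K_{\psi(q)}=K_{x_1}$.
So $\psi$ identifies a neighborhood of $q$ with an open subset of
$\Pi'\cap E^\perp$. Pulling back $(Y',s')$ gives a germ $s_F(q)\in\sh M_q$. By
translation invariance it does not depend on the adapted chart. These germs
form the section $s_F$.

A different choice of $x_1$ changes $x_1+\lin C$ and $\Pi'$ by a translation in
$\g l^*$, which can be absorbed in the momentum map. It remains to compare two
marked $E'$-spaces over $\Pi'\cap E'^\perp$. They are isomorphic as $E'$-spaces
by Lemma \ref{torsorlem}. By Lemma \ref{marklem} the markings differ, up to an
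automorphism, by $\exp\dd f'$, where $f'$ is an $E'$-invariant smooth function
on the interior of $\Pi'$. The pull-backs of $f'$ by adapted charts form the
required section of $\sh C|_{F^0}$.
\end{proof}

\subsection{The standard model}

Restrict \eqref{WBR} to $F^0$, and compose the connecting homomorphism with the
projection of $\sh W$ onto the summand $\Z_F$. This gives maps
\[
\delta_F:H^k(F^0,\sh R)\to H^{k+1}(F^0,\Z).
\]
Call a global section $s$ of $\sh M$ \emph{standard} if
$\delta_F(s|_{F^0}-s_F)=0$ for every wall $F$. By Lemma \ref{walllem} this
condition does not depend on the choices made in $s_F$.

\begin{theorem}\label{standardthm}
Standard sections of $\sh M$ exist. The underlying $E$-spaces of any two of
them are isomorphic over $Q$.
\end{theorem}
\begin{proof}
Let $\delta:H^k(Q,\sh R)\to H^{k+1}(Q,\sh W)$ be the connecting homomorphism of
\eqref{WBR}. As $\sh B$ is acyclic, $\delta$ is surjective for $k=0$ and
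bijective for $k=1$. By naturality, the $F$-component of $\delta(r)$ under
\eqref{Wcohom} is $\delta_F(r|_{F^0})$.

Let $m\in H^1(Q,\sh R)$ be the class of the torsor $\sh M$. Its restriction to
each $F^0$ vanishes, because of the section $s_F$. So all components of
$\delta(m)$ vanish, and $m=0$. Hence $\sh M$ has a global section $s$. By
surjectivity, there is $r\in H^0(Q,\sh R)$ such that $\delta(r)$ has the
components $\delta_F(s|_{F^0}-s_F)$. Then $s-r$ is standard.

The difference $r$ of two standard sections satisfies $\delta(r)=0$, so it
comes from a global section of $\sh B$. Because $H^1(Q,\sh I)=0$, it comes from
a function $f\in C^\infty(Q^0)$. The two sections are therefore represented by
one $E$-space, with markings $s$ and $(\exp\dd f)\cdot s$.
\end{proof}

We denote this $E$-space by $Y_Q$ and call it the \emph{standard model}. Its
definition uses only $E$, $\Lambda$ and $Q$, so an isomorphism $Q\to Q'$ pulls
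back $Y_{Q'}$ to $Y_Q$.

\section{The classification}\label{classsec}

\subsection{Invariants}

\begin{definition}\label{listdef}
A \emph{list of ingredients} for $K$ consists of:
\begin{itemize}
\item[1)] an antisymmetric bilinear form $\sz$ on $\g z$; we let $E$ be the
annihilator of its kernel;
\item[2)] a group $\Lambda$ of characters of $T$;
\item[3)] a spherical parallel space $Q$ for $(E,\Lambda)$;
\item[4)] a class $\kappa\in\HH^2(Q)$.
\end{itemize}
Two lists are \emph{isomorphic} if they have the same $\sz$ and $\Lambda$, and
there is an isomorphism $h:Q\to Q'$ with $h^*\kappa'=\kappa$.

The list of a coisotropic $K$-manifold $M$ consists of the form of Lemma
\ref{constlem}, the lattice of $M^\sharp$, the orbit space $M/K$, and the class
which Lemma \ref{torsorlem} assigns to $M^\sharp$ relative to $Y_Q$.
\end{definition}

\begin{theorem}\label{uniquethm}
Let $K$ be a compact connected Lie group. Two connected symplectic manifolds
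with symplectic $K$-actions and coisotropic principal orbits are equivariantly
symplectomorphic if and only if their lists of ingredients are isomorphic.
\end{theorem}
\begin{proof}
An equivariant symplectomorphism $M\to M'$ preserves $\sz$. By Proposition
\ref{sharpprop} it gives an isomorphism $M^\sharp\to M'^\sharp$, which preserves
the lattice and the local momentum maps. It therefore induces an isomorphism
$h:Q\to Q'$. Since $h^*Y_{Q'}\simeq Y_Q$ and $h^*M'^\sharp\simeq M^\sharp$ over
$Q$, we have $h^*\kappa'=\kappa$. Conversely, given such an $h$, Lemma
\ref{torsorlem} shows that $h^*M'^\sharp\simeq M^\sharp$, and Proposition
\ref{sharpprop} gives $M\simeq M'$.
\end{proof}

\subsection{Existence}

\begin{theorem}\label{existthm}
Every list of ingredients for $K$ is the list of a connected symplectic
manifold with a symplectic $K$-action and coisotropic principal orbits.
\end{theorem}
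\begin{proof}
Theorem \ref{standardthm} gives $Y_Q$, and Lemma \ref{torsorlem} gives an
$E$-space over $Q$ with class $\kappa$. It is connected because $Q$ and
$K\times E$ are. By Proposition \ref{sharpprop} it equals $M^\sharp$ for a
coisotropic $K$-manifold $M$ with form $\sz$.
\end{proof}

The action is Hamiltonian if and only if $\sz=0$ and there is a map
$Q\to\g t^*_+$ which is locally a chart. Such a map, with a base point in its
image, splits $\sh L$ as $\R\oplus\Gamma$. We obtain the following.

\begin{corollary}\label{hamcor}
Let $Q$ be a spherical parallel space for $(0,\Lambda)$, and let
$\Psi:Q\to\g t^*_+$ be locally a chart. The isomorphism classes over $Q$ of
multiplicity-free Hamiltonian $K$-manifolds with lattice $\Lambda$, orbit space
$Q$ and invariant momentum map $\Psi$ are in bijection with
\[
H^2(Q,\R)\oplus\HH^2(Q,\Gamma\to\sh W).
\]
In particular such a manifold always exists.
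\end{corollary}

For a torus $\sh W=0$, and this is the theorem of Karshon and Lerman
\cite[Th.~1.3]{kl}. For convex $Q$ the group is zero, and we recover Knop's
classification \cite[Th.~10.2, 11.2]{knop}.

\section{Compact manifolds}\label{compactsec}

In this section we replace $Q$ and $\kappa$, for compact $M$, by a polytope,
a lattice and multilinear data, and give an explicit model.

\subsection{The ingredients}

The manifold $M$ is compact if and only if $Q$ is. By \cite[Th.~10.12]{dp}, a
compact connected space with convex polyhedral charts in a vector space, and
translations as changes of charts, is the product of a convex polytope and a
torus. Continuing a chart of $Q$ over the universal cover therefore gives
\[
Q=\Pi/P,\qquad \Pi=\Delta+N\subset\g t^*_+\cap E^\perp,
\]
where $P$ is a lattice in a subspace $N$, and $\Delta=\Pi\cap N^\perp$ is a
convex polytope. The $\g t_s^*$-component of the charts is defined on all of
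$Q$, so $N\subset\g l^*$. We normalize $\Pi$, by a translation in $\g l^*$, so
that the center of mass $x_0$ of $\Delta$ lies in $\g t_s^*$. Then $\Delta$,
$N$ and $P$ are determined by $Q$. An automorphism of $Q$ lifts to a
translation of $\Pi$, so it is the translation by some $\zeta\in N$.

The polytope $\Delta$ is a convex spherical parallel space for
$(N+E,\Lambda)$. By Theorem \ref{standardthm} and Lemma \ref{torsorlem} there
is a unique $(N+E)$-space $Y_\Delta$ over it. It is a convex multiplicity-free
Hamiltonian manifold with momentum image $\Pi+E$. It is also an $E$-space over
$\Pi$, on which $N$ acts. Let $S$ be the set of simple roots of $Y_\Delta$, in
the sense of Theorem \ref{autthm}, whose mirrors meet $\Pi$. This set is
linearly independent, and each $\alpha\in S$ labels exactly one wall of $\Pi$.
Define
\[
Z=\{a\in A\mid\alpha(a)=1\text{ for all }\alpha\in S\},\qquad
\g c=\{\xi\in\g a_0\mid\pair\alpha\xi=0\text{ for all }\alpha\in S\}.
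\]
Thus $Z$ is the group of constant automorphisms of $Y_\Delta$, and its Lie
algebra is $\g c\oplus\g v$. Let $\Sym$ be the space of linear maps
$b:N\to\g c$ for which $\pair{\zeta'}{b(\zeta)}$ is symmetric in
$\zeta,\zeta'\in N$.

\begin{definition}\label{compactdef}
A \emph{compact list of ingredients} for $K$ consists of:
\begin{itemize}
\item[1)] an antisymmetric bilinear form $\sz$ on $\g z$, with kernel $\g l$
and $E$ the annihilator of $\g l$;
\item[2)] a group $\Lambda$ of characters of $T$, and a subspace
$N\subset\g l^*$;
\item[3)] a convex polytope $\Delta\subset\g t^*_+\cap(N+E)^\perp$ with center
of mass in $\g t_s^*$, such that at each $x\in\Delta$ the tangent cone of
$\Delta+N+E$ forms a spherical pair with $\Lambda$;
\item[4)] a lattice $P$ in $N$;
\item[5)] an antisymmetric bilinear map $c:N\times N\to\g c$ such that
$c(P\times P)\subset\Gamma$ and
\begin{equation}\label{cyclic}
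\pair\zeta{c(\zeta',\zeta'')}+\pair{\zeta'}{c(\zeta'',\zeta)}
+\pair{\zeta''}{c(\zeta,\zeta')}=0\qquad(\zeta,\zeta',\zeta''\in N);
\end{equation}
\item[6)] an element $\overline\tau$ of
$\Hom_c(P,Z)/\exp(\Sym+c(N,\cdot))$. Here $\Hom_c(P,Z)$ is the set of maps
$\tau:P\to Z$ with
$\tau_{\beta+\beta'}=\tau_\beta\,\tau_{\beta'}\exp(c(\beta,\beta')/2)$, on
which $\Hom(P,Z)$ acts by multiplication.
\end{itemize}
\end{definition}

The set $\Hom_c(P,Z)$ is a torsor under $\Hom(P,Z)$. Indeed, if $e_i$ is a
basis of $P$, it contains the map
$\sum_in_ie_i\mapsto\exp(\frac12\sum_{i<j}n_in_j\,c(e_i,e_j))$.

Let $\pi:\g a_0^*\to N$ be the orthogonal projection. For $\zeta\in N$ and
$\beta\in P$, and with $u=x-x_0$, define
\begin{equation}\label{cocycle}
f_\zeta(x)=\tfrac12\pair u{c(\pi u,\zeta)}-\tfrac16\pair{\pi u}{c(\pi u,\zeta)},
\qquad
\varphi^{c,\tau}_\beta(x)=\tau_\beta\exp\bigl(\dd f_\beta(x+\beta/2)\bigr).
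\end{equation}

\begin{theorem}\label{compactthm}
Given a compact list of ingredients and a representative $\tau$ of
$\overline\tau$, the maps $y\mapsto\beta\cdot\varphi^{c,\tau}_\beta(y)$ define a
free proper action of $P$ on $Y_\Delta$. The quotient is $M^\sharp$ for a
compact coisotropic $K$-manifold $M$. This construction is a bijection from the
set of compact lists onto the set of compact coisotropic $K$-manifolds up to
equivariant symplectomorphism.
\end{theorem}
\begin{proof}
By the discussion above, 1)--4) are equivalent to a triple $(\sz,\Lambda,Q)$
with $Q$ compact, up to isomorphism. Fix them. For a function $g$ on $\Pi$
write $g^\beta(x)=g(x+\beta)$.

The pull-back to $\Pi$ of an $E$-space over $Q$ is isomorphic to $Y_\Delta$, by
Lemma \ref{torsorlem}. The deck transformations then take the form
$y\mapsto\beta\cdot\varphi_\beta(y)$, where $\varphi_\beta\in\sh A(\Pi)$ and
$\varphi_{\beta+\beta'}=\varphi_\beta\,\varphi_{\beta'}^\beta$. Conversely,
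every such cocycle defines an $E$-space over $Q$. Two cocycles give isomorphic
spaces over $Q$ if and only if they are cohomologous. Pulling back by the
translation $\zeta\in N$ replaces $\varphi_\beta$ by $\varphi_\beta^\zeta$. We
must therefore compute $H^1(P,\sh A(\Pi))$ modulo the action of $N$.

Put $I=\sh I(\Pi)$. We claim that
\begin{equation}\label{globalaut}
\sh A(\Pi)=Z\cdot\exp(\dd I).
\end{equation}
Since $H^1(\Pi,\sh L)=0$, an element of $\sh A(\Pi)$ is $\exp(\dd f+X)$ with
$f\in\sh G(\Pi)$ and $X\in\g v$. For each $\alpha\in S$,
$\pair\alpha{\dd f}$ is a constant integer on the wall of $\alpha$. As $S$ is
independent, some $\xi\in\g a_0$ takes these values on $S$. Then
$f-\pair u\xi\in I$ and $\exp(\xi+X)\in Z$, which proves the claim.

We use three further observations. If $g\in I$ and $\exp\dd g$ is constant,
then $\dd g$ is a constant in $\g c$. A smooth function on the affine span of
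$\Pi$ belongs to $I$ if it is invariant under translation along $\R S$. Finally
$\pi(S)=0$, because $S\subset\g t_s^*$, and so the restriction map
$\g c\to N^*$ is onto.

\emph{Step 1: the form $c$.} Write a cocycle as
$\varphi_\beta=\tau_\beta\exp\dd g_\beta$, with $\tau_\beta\in Z$ and
$g_\beta\in I$, and put
\[
h(\beta,\beta')=g_\beta+g_{\beta'}^\beta-g_{\beta+\beta'},\qquad
e(\beta,\beta')=\dd h(\beta,\beta').
\]
The cocycle condition says that
\begin{equation}\label{etau}
\exp e(\beta,\beta')=\tau_{\beta+\beta'}\,\tau_\beta^{-1}\tau_{\beta'}^{-1}.
\end{equation}
So $e(\beta,\beta')$ is a constant in $\g c$. By its definition $h$ satisfies
\begin{equation}\label{hcoc}
h(\beta',\beta'')^\beta-h(\beta+\beta',\beta'')+h(\beta,\beta'+\beta'')
-h(\beta,\beta')=0.
\end{equation}
Differentiating, we see that $e$ is a two-cocycle with trivial coefficients.
Hence $c(\beta,\beta')=e(\beta,\beta')-e(\beta',\beta)$ is biadditive, and it
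extends bilinearly to $N$. By \eqref{etau}, $c(P\times P)\subset\Gamma$. Now
evaluate \eqref{hcoc} at $x_0$. The left side is
$\pair\beta{e(\beta',\beta'')}$ plus a coboundary with trivial coefficients.
Antisymmetrization in $\beta,\beta',\beta''$ kills the coboundary and gives
\eqref{cyclic}.

Another decomposition of $\varphi_\beta$ changes $e$ by a symmetric term. By
\eqref{globalaut}, changing $\varphi$ by a coboundary amounts to adding
$g^\beta-g$ to $g_\beta$, which does not change $h$. So $\varphi\mapsto c$ is a
homomorphism on $H^1(P,\sh A(\Pi))$.

\emph{Step 2: every $c$ occurs.} Let $c$ satisfy 5). The quadratic functions
$f_\zeta$ in \eqref{cocycle} belong to $I$. For $\zeta,\zeta'\in N$, the
covector $D(\zeta,\zeta')=\dd(f_\zeta^{\zeta'}-f_\zeta)$ is a constant in
$\g c$, bilinear in $\zeta$ and $\zeta'$. Explicitly, for $w\in\g a_0^*$,
\[
\pair w{D(\zeta,\zeta')}=\tfrac12\pair w{c(\zeta',\zeta)}
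-\tfrac16\pair{\pi w}{c(\zeta',\zeta)}+\tfrac13\pair{\zeta'}{c(\pi w,\zeta)}.
\]
Applying \eqref{cyclic} to $\pi w,\zeta,\zeta'$, we find
\begin{equation}\label{Dc}
D(\zeta',\zeta)-D(\zeta,\zeta')=c(\zeta,\zeta').
\end{equation}
For $g_\beta=f_\beta^{\beta/2}$ we get
$e(\beta,\beta')=\frac12(D(\beta',\beta)-D(\beta,\beta'))=\frac12c(\beta,\beta')$.
By \eqref{etau}, $\varphi^{c,\tau}$ is a cocycle exactly when
$\tau\in\Hom_c(P,Z)$, and its form is then $c$.

\emph{Step 3: the classes with $c=0$.} A symmetric two-cocycle on a free
commutative group is a coboundary. So if $c=0$, we can arrange that $e=0$ by
adding to $g_\beta$ affine functions with differentials in $\g c$, and adjusting
$\tau_\beta$. Then $\tau$ is a homomorphism and $h$ is a real two-cocycle.
Adding $\pair u{b(\beta)}$ to $g_\beta$, with $b:N\to\g c$ linear, changes $h$
by $\pair\beta{b(\beta')}$, and this is an arbitrary bilinear form on $N$. So
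we can make $h$ symmetric, and then zero by adding constants. Choose a
compactly supported $\chi\in I$ with $\sum_\beta\chi^\beta=1$, and put
$g=-\sum_\beta\chi^\beta g_\beta$. Then $g_\beta=g^\beta-g$. Hence $\varphi$ is
cohomologous to the constant cocycle $\tau\in\Hom(P,Z)$.

Suppose that $\tau\in\Hom(P,Z)$ is a coboundary. Then
$\tau_\beta=\exp\dd k_\beta$ with $k_\beta=g^\beta-g$ and $g\in I$. So
$b(\beta)=\dd k_\beta$ is a constant in $\g c$, and
$k_{\beta+\beta'}-k_\beta-k_{\beta'}=\pair\beta{b(\beta')}$. This shows that
$b$ is additive and extends to an element of $\Sym$. Conversely, if $b\in\Sym$,
then $g(x)=\pair u{b(\pi u)}-\frac12\pair{\pi u}{b(\pi u)}$ belongs to $I$, and
$\dd(g^\beta-g)=b(\beta)$. Thus the classes with $c=0$ form the group
$\Hom(P,Z)/\exp\Sym$. By Step 2, the classes with a given $c$ are those of the
$\varphi^{c,\tau}$, with $\tau\in\Hom_c(P,Z)/\exp\Sym$.

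\emph{Step 4: translations.} Translation by $\zeta\in N$ multiplies
$\varphi^{c,\tau}_\beta$ by $\exp D(\beta,\zeta)$. By \eqref{Dc},
$D(\beta,\zeta)=D(\zeta,\beta)+c(\zeta,\beta)$. The map $D(\zeta,\cdot)$ belongs
to $\Sym$, because its pairing with $N$ is the Hessian of $f_\zeta$. So $\zeta$
fixes $c$, and multiplies the class of $\tau$ by $\exp c(\zeta,\cdot)$. The
orbits of $N$ are therefore described by 5) and 6). Proposition \ref{sharpprop}
completes the proof.
\end{proof}

\begin{remark}
If $K$ is a torus which acts effectively, then $A=Z=K$ and $\g c=\g l$, and 3)
says that $\Delta$ is a Delzant polytope for the subtorus whose Lie algebra
annihilates $N+E$. Definition \ref{compactdef} is then the list of Duistermaat
and Pelayo \cite[Def.~9.1]{dp}.
\end{remark}

\subsection{The Hamiltonian factor}

The space $E'=N+E$ is the intersection of the rational subspaces $\lin C_q$,
so it is rational. Hence its annihilator in $\g k$ is the Lie algebra of a
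closed connected subgroup $K_{\rm h}$. The orthogonal complement $\g v'$ of this
annihilator is the Lie algebra of a central torus $T_{\rm f}$.

\begin{proposition}\label{factorprop}
There are a compact connected multiplicity-free Hamiltonian
$K_{\rm h}$-manifold $M_{\rm h}$ with momentum polytope $\Delta$, and a finite
subgroup $\Theta\subset T_{\rm f}$ acting on it by automorphisms, such that
$Y_\Delta=(T^*T_{\rm f}\times M_{\rm h})/\Theta$. Consequently, the manifold in
Theorem \ref{compactthm} is
\[
M=\bigl((N\times T_{\rm f})\times_\Theta M_{\rm h}\bigr)/P.
\]
Its symplectic form is induced by the sum of $\sz$ on $T_{\rm f}$, the canonical
form restricted to $N\times T_{\rm f}\subset T^*T_{\rm f}$, and the form of
$M_{\rm h}$.
\end{proposition}
\begin{proof}
As in \eqref{sharp}, write $Y_\Delta=E'\times Y_1$ with the form
$\sigma_0+\dd\pair{\nu'}{\theta'}$. Here $Y_1$ is compact, $Y_1/K=\Delta$, and
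$\theta'$ is a closed invariant one-form with values in $\g v'$.

A closed invariant one-form on $Y_1$ has constant contraction with each
$X\in\g k$. If its pull-back to $K$ by an orbit map is exact, these constants
vanish. The form is then basic, and it is exact by Koszul's theorem
\cite{koszul}, because $\Delta$ is contractible. So
$H_1(K,\mathbb Q)\to H_1(Y_1,\mathbb Q)$ is onto. The periods of $\theta'$ are
therefore rational, and form a lattice $P'$ in $\g v'$ which contains the
integral lattice of $T_{\rm f}$.

Integration of $\theta'$ gives a $K_{\rm h}$-invariant and
$T_{\rm f}$-equivariant fibration $Y_1\to\g v'/P'$. It is onto on fundamental
groups, so its fibers are connected. Let $M_{\rm h}$ be a fiber, and $\Theta$
the kernel of $T_{\rm f}\to\g v'/P'$. Then
$Y_1=T_{\rm f}\times_\Theta M_{\rm h}$. The form $\theta'$ is the
Maurer--Cartan form of $T_{\rm f}$, and $\sigma_0$ is the pull-back of a
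symplectic form on $M_{\rm h}$. The momentum map of $Y_\Delta$ restricts to one
for $K_{\rm h}$ on $M_{\rm h}$, with momentum image $\Delta$. Since
$M_{\rm h}/(K_{\rm h}\times\Theta)=\Delta$, it is multiplicity-free. The last
statements follow from the proof of Proposition \ref{sharpprop}.
\end{proof}

\section{Examples}\label{exsec}

The following examples show phenomena which occur neither for tori nor for
compact Hamiltonian manifolds. In all of them $\sz=0$.

\begin{example}\label{swapex}
Let $\mathrm{SO}(3)$ act diagonally on the product $M_{\rm h}$ of two spheres
of equal radius. The momentum map is $(v,v')\mapsto v+v'$, and $\Delta$ is an
interval $[0,d]$. An element of the maximal torus defines, on the generic part,
the rotation of $(v,v')$ through a fixed angle about $v+v'$. This extends
across $v+v'=0$ only for the angles $0$ and $\pi$. The latter interchanges the
two spheres. So there is one wall, at $0$, and its root is twice a primitive
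element of $\Lambda$.

Take $K=\mathrm{SO}(3)\times\mathrm U(1)$ with $\Delta$ as above, all
characters of $T$ as $\Lambda$, and $N=\g z^*$. Then
$Z=\{\pm1\}\times\mathrm U(1)$ and $c=0$. For each $P$, the holonomy
$\overline\tau$ takes exactly two values. One gives
$T^2\times S^2\times S^2$. The other gives the product of a circle with the
mapping torus of the interchange. Their second Betti numbers are $3$ and $2$.
For torus actions, by contrast, $\dim N\le1$ forces a Cartesian product
\cite[Rem.~7.8]{dp}.
\end{example}

\begin{example}
Let $\mathrm{SU}(2)$ act on $M_{\rm h}=\mathbb P(\C^2\oplus\C)$, with polytope
$\Delta$. Take $K=\mathrm{SU}(2)\times T^2$, all characters of $T$ as
$\Lambda$, and $N=\g z^*$. Scalar multiplication on $\C^2$ gives a circle of
constant automorphisms. So $S$ is empty, and $Z=A$ has dimension three. As
$\dim N=2$, condition \eqref{cyclic} is automatic, and $c$ ranges over
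$\Gamma\simeq\Z^3$. Only a sublattice of rank two comes from the center of $K$.
The remaining integer is the Chern number of a circle which acts on the
manifold but is not a subgroup of $K$.
\end{example}

\begin{example}
Let $K=\mathrm{SO}(3)\times T^2$, let $\Lambda$ consist of all characters of
$T$, and let $Q=[0,d]\times(\R^2\setminus\{0\})\subset\g t^*_+$, with $[0,d]$
as in Example \ref{swapex}. Both $Q$ and its wall are homotopy equivalent to a
circle, and the root maps $\Gamma$ onto $2\Z$. By \eqref{les},
$\HH^2(Q)=\Z/2\Z$. So there are exactly two multiplicity-free Hamiltonian
manifolds over $Q$, although $H^2(Q,\R\oplus\Gamma)=0$. The group of Karshon
and Lerman therefore does not suffice for noncommutative $K$.
\end{example}

\section{Multiplicity-free Hamiltonian manifolds}\label{appsec}

This appendix collects the results which we have used from the literature. The
first is the symplectic tube theorem of Benoist \cite[Prop.~1.9]{benoist} and
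of Ortega and Ratiu \cite{or}; see also \cite[Th.~11.1]{dp}. If $G$ acts on
$(Y,\sigma)$, the \emph{symplectic slice} at $y$ is the symplectic $G_y$-module
$(\g g_Y)^\sigma/(\g g_Y\cap(\g g_Y)^\sigma)$, where $\g g_Y$ is the tangent
space at $y$ of the orbit.

\begin{theorem}\label{tubethm}
Let a Lie group $G$ act properly and symplectically on $Y$ and $Y'$. Suppose
that $y\in Y$ and $y'\in Y'$ have the same stabilizer, induce the same form
$(X,X')\mapsto\sigma(X_Y,X'_Y)$ on $\g g$, and have isomorphic symplectic
slices. Then there is an equivariant symplectomorphism between invariant
neighborhoods which maps $y$ to $y'$.
\end{theorem}

The next facts are in \cite[Sec.~2]{knop}. Let $Y$ be a connected Hamiltonian
$K$-manifold. Its \emph{invariant momentum map} $\psi:Y\to\g t^*_+$ sends $y$ to
the point of $\g t^*_+$ on the coadjoint orbit of $\mu(y)$. Its \emph{momentum
image} is $\Pi=\psi(Y)$. It is \emph{multiplicity-free} if
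$\dim Y/K=\dim\Pi$. This is equivalent to the principal orbits being
coisotropic, cf.\ \cite{gs}. It is \emph{convex} if moreover $\Pi$ is convex
and $\psi:Y\to\Pi$ is proper.

For convex $Y$, the set $\Pi$ is locally polyhedral and $Y/K\to\Pi$ is a
homeomorphism. Let $\Pi^0$ be the relative interior of $\Pi$, $L$ its
centralizer in $K$, and $\Sigma=\mu^{-1}(\Pi^0)$. Then $\Sigma$ is symplectic,
and $K\times_L\Sigma=\psi^{-1}(\Pi^0)$ is dense in $Y$. The group $L$ acts on
$\Sigma$ through a torus $A$, and $\mu:\Sigma\to\Pi^0$ is a principal
$A$-bundle with Lagrangian fibers. The character group $\Lambda\subset\g t^*$ of
$A$ is the \emph{lattice} of $Y$. It spans the direction of $\Pi$. Given $\Pi$,
it is equivalent to the principal stabilizer $\ker(L\to A)$.

\begin{theorem}[Brion \cite{brion}, Sjamaar \cite{sjamaar}; see {\cite[Sec.~2, 3]{knop}}]
\label{sphthm}
The manifold $Y_0$ in \eqref{Y0} is multiplicity-free if and only if the smooth
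affine variety $K_x^\C\times_{H^\C}V$ is spherical. In that case $\mu_V$
vanishes only at $0$, the manifold $Y_0$ is convex, and its momentum image and
lattice are the cone and the group generated by the weight monoid. Every smooth
affine spherical $K_x^\C$-variety has this form.
\end{theorem}

The statement about $\mu_V$ is the Kempf--Ness criterion, since a spherical
variety has only constant invariant functions. It implies that $\mu_0$ is
proper.

\begin{theorem}[Losev \cite{losev}, Knop {\cite[Th.~2.4]{knop}}]\label{losevthm}
Two convex multiplicity-free Hamiltonian $K$-manifolds with the same momentum
image $\Pi$ and the same lattice are isomorphic over a neighborhood of each
point of $\Pi$.
\end{theorem}

\begin{theorem}[Knop {\cite[Sec.~9]{knop}}; see also \cite{knopq}]\label{autthm}
Let $Y$ be a convex multiplicity-free Hamiltonian $K$-manifold. There is a
finite reduced root system $\Phi\subset\Lambda$, with coroots in
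$\Hom(\Lambda,\Z)$, and an action of its Weyl group $W$ by affine reflections on
the affine span of $\Pi$, with the following properties. The set $\Pi$ lies in a
closed chamber. For $O$ open in $\Pi$, the equivariant symplectomorphisms of
$\psi^{-1}(O)$ which preserve $\mu$ correspond bijectively, by the rule
$y\mapsto\varphi(\mu(y))\cdot y$ on $\Sigma$, to the smooth maps
$\varphi:O\to A$ such that:
\begin{itemize}
\item[a)] the local lifts of $\varphi$ to $\g a$ are closed one-forms;
\item[b)] at each $x\in O$, the Taylor series of $\varphi$ is equivariant under
the stabilizer $W_x$;
\item[c)] $\alpha(\varphi(x))=1$ whenever $x\in O$ lies on the mirror of
$\alpha\in\Phi$.
\end{itemize}
\end{theorem}

\begin{remark}\label{rootrem}
Let $\Phi_x$ be the set of roots whose mirrors contain $x$. The germs at $x$ of
automorphisms determine $W_x$, through its invariant Taylor series. They also
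determine the lattice $\Z\Phi_x$, whose annihilator in $A$ is the group of
constant germs. These two data determine $\Phi_x$, because a root is primitive
in the root lattice. By Theorem \ref{losevthm}, $\Phi_x$ therefore depends only
on $\Lambda$ and the germ of $\Pi$ at $x$. It is unchanged if a constant in
$\g z^*$ is added to $\mu$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{benoist} Y. Benoist: Actions symplectiques de groupes compacts.
\emph{Geom. Dedicata} \textbf{89} (2002) 181--245.

\bibitem{brion} M. Brion: Sur l'image de l'application moment. In: Lecture
Notes in Math. \textbf{1296}, Springer, 1987, 177--192.

\bibitem{delzant} T. Delzant: Hamiltoniens p\'eriodiques et images convexes de
l'application moment. \emph{Bull. Soc. Math. France} \textbf{116} (1988)
315--339.

\bibitem{duis} J.J. Duistermaat: On global action-angle coordinates.
\emph{Comm. Pure Appl. Math.} \textbf{33} (1980) 687--706.

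\bibitem{dp} J.J. Duistermaat and A. Pelayo: Symplectic torus actions with
coisotropic principal orbits. \emph{Ann. Inst. Fourier} \textbf{57} (2007)
2239--2327. Numbering as in arXiv:math/0511676.

\bibitem{gotay} M.J. Gotay: On coisotropic imbeddings of presymplectic
manifolds. \emph{Proc. Amer. Math. Soc.} \textbf{84} (1982) 111--114.

\bibitem{gs} V. Guillemin and S. Sternberg: Multiplicity-free spaces.
\emph{J. Diff. Geom.} \textbf{19} (1984) 31--56.

\bibitem{henigman} R. Henigman: Classification of symplectic non-Hamiltonian
circle actions on 4-manifolds. arXiv:2411.10157.

\bibitem{hk} R. Henigman and Y. Karshon: Symplectic torus actions with
non-contractible orbits. arXiv:2607.21159.

\bibitem{kl} Y. Karshon and E. Lerman: Non-compact symplectic toric manifolds.
\emph{SIGMA} \textbf{11} (2015) 055.

\bibitem{kirwan} F. Kirwan: Convexity properties of the moment mapping, III.
\emph{Invent. Math.} \textbf{77} (1984) 547--552.

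\bibitem{knop} F. Knop: Automorphisms of multiplicity free Hamiltonian
manifolds. \emph{J. Amer. Math. Soc.} \textbf{24} (2011) 567--601.
arXiv:1002.4256.

\bibitem{knopq} F. Knop: Classification of multiplicity free quasi-Hamiltonian
manifolds. arXiv:2210.07637.

\bibitem{kvs} F. Knop and B. Van Steirteghem: Classification of smooth affine
spherical varieties. \emph{Transform. Groups} \textbf{11} (2006) 495--516.

\bibitem{koszul} J.L. Koszul: Sur certains groupes de transformations de Lie.
In: \emph{G\'eom\'etrie Diff\'erentielle}, Coll. Int. du C.N.R.S., Strasbourg,
1953, 137--141.

\bibitem{losev} I. Losev: Proof of the Knop conjecture. \emph{Ann. Inst.
Fourier} \textbf{59} (2009) 1105--1134.

\bibitem{mol} M. Mol: On the classification of multiplicity-free Hamiltonian
actions by regular proper symplectic groupoids. arXiv:2401.00570.

\bibitem{or} J.-P. Ortega and T.S. Ratiu: A symplectic slice theorem.
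\emph{Lett. Math. Phys.} \textbf{59} (2002) 81--93.

\bibitem{pvs} G. Pezzini and B. Van Steirteghem: Combinatorial characterization
of the weight monoids of smooth affine spherical varieties. \emph{Trans. Amer.
Math. Soc.} \textbf{372} (2019) 2875--2919.

\bibitem{sjamaar} R. Sjamaar: Convexity properties of the moment mapping
re-examined. \emph{Adv. Math.} \textbf{138} (1998) 46--91.

\end{thebibliography}
\end{document}
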